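\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\ty}[1]{\mathsf{#1}}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\mrO}{\operatorname{O}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Ce}{\operatorname{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}

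\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Weights for sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaacs and Navarro showed that Alperin's weight conjecture holds for a set of
primes $\pi$ in every $\pi$-separable group with a nilpotent Hall
$\pi$-subgroup. We determine how far separability can be dropped. For a finite
group whose $\pi$-subgroups are nilpotent, the weight equality for $\pi$ holds
in all subgroups if and only if all subgroups have Hall $\pi$-subgroups. Among
the simple groups with a nilpotent Hall $\pi$-subgroup, it fails only for $J_4$
and for one infinite family of orthogonal groups, with explicit sets $\pi$.
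We use the classification of finite simple groups and the recent proof of the
blockwise weight conjecture for a single prime.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The local-global counting formulas of representation theory are attached to one
prime at a time. In $\pi$-separable groups, where Hall subgroups take over the
role of Sylow subgroups, several of them persist when the prime is replaced by
a set of primes $\pi$. Outside this class there are in general neither Hall
subgroups nor Brauer characters for $\pi$, and much less is known.

Let $G$ be a finite group. A \emph{$\pi$-weight} of $G$ consists of a
$\pi$-subgroup $Q$ and a character $\delta\in\Irr(\N_G(Q)/Q)$ with
$\delta(1)_\pi=|\N_G(Q)/Q|_\pi$. Let $w_\pi(G)$ be the number of conjugacy
classes of $\pi$-weights, and $l_\pi(G)$ the number of conjugacy classes of
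$\pi'$-elements. Alperin \cite{Al87} conjectured that
\begin{equation}\label{eq:W}
  w_\pi(G)=l_\pi(G)
\end{equation}
whenever $\pi$ consists of one prime. A proof of his conjecture, in its
blockwise form, appeared in September 2026 \cite{OA26}.

For larger sets $\pi$, Isaacs and Navarro \cite{IN95} proved \eqref{eq:W} for
$\pi$-separable groups with a nilpotent Hall $\pi$-subgroup. Navarro and
Sambale \cite{NS21} extended this to solvable Hall subgroups by counting only
the weights with $Q$ nilpotent. They also noted that separability cannot simply
be omitted: the Janko group $J_4$ has a cyclic Hall $\{5,7\}$-subgroup and
violates \eqref{eq:W}. This leaves the problem of finding the hypothesis that
should replace separability in the theorem of Isaacs and Navarro. The main
difficulty lies in the simple groups whose order is divisible by several primes
of $\pi$.

We solve this problem here. Suppose that all $\pi$-subgroups of $G$ are
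nilpotent, as happens when $G$ has a nilpotent Hall $\pi$-subgroup. Our main
result, Theorem~\ref{thm:main}, says that
\begin{quote}
\emph{the equality \eqref{eq:W} holds for every subgroup of $G$ if and only if
every subgroup of $G$ has a Hall $\pi$-subgroup.}
\end{quote}
So the weight equality holds throughout $G$ exactly when Sylow's theorems for
$\pi$ do. The criterion is met by all finite subgroups of $\GL_n$ in
characteristic $s\ge5$, if the primes in $\pi$ are large in terms of $n$ and
$s$ has the same order modulo each of them (Corollary~\ref{cor:linear}).

For simple groups we need no assumption on subgroups
(Theorem~\ref{thm:simple}). If $S$ is simple with a nilpotent Hall
$\pi$-subgroup, then $w_\pi(S)\ge l_\pi(S)$. The inequality is strict only for
$J_4$ and for the groups $\Omega^-_{4d}(q)$ with $d\ge3$ odd, and we determine
the sets $\pi$ for which this happens. On the other hand, the validity of
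\eqref{eq:W} for one given group cannot be read off from its composition
factors, even if it has a cyclic Hall $\pi$-subgroup
(Proposition~\ref{prop:example}).

The main step is a theorem on blocks for two primes $p$ and $r$. If all
subgroups of $G$ have nilpotent Hall $\{p,r\}$-subgroups, then the $r$-part of
the character degree is constant on each $p$-block and is preserved by the
Brauer correspondence (Theorem~\ref{thm:blocks}). For principal blocks, the
relation between nilpotent Hall subgroups and character degrees was studied by
Malle and Navarro \cite{MN20}. In groups of Lie type we describe the relevant
$\pi$-subgroups by the $e$-tori in the centers of their centralizers, as is
done for one prime by Malle \cite{Ma14} and by Feng, Malle and Zhang
\cite[\S4]{FMZ25}. These tori serve all primes in $\pi$ at once.

The preprint \cite{OA26} enters only through Theorem~\ref{thm:AWC}. Some such
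input is unavoidable, since Theorem~\ref{thm:main} contains Alperin's
conjecture. Theorem~\ref{thm:blocks} and the strict inequalities in
Theorem~\ref{thm:simple} do not depend on it.
\medskip

Section~\ref{sec:pre} collects facts on Hall subgroups and alternating sums.
In Section~\ref{sec:simple} we describe the simple groups with a nilpotent Hall
subgroup, and Section~\ref{sec:blocks} contains the theorem on blocks. The main
result is deduced in Section~\ref{sec:main}. Section~\ref{sec:wsimple} treats
the weights of simple groups and closes with a question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

\subsection{General notation}
For characters and blocks we follow \cite{Na98}. Let $G$ be a finite group.
We write $\pi(G)$ for the set of prime divisors of $|G|$ and put
$k(G)=|\Irr(G)|$,
\[\dz_\pi(G)=\{\chi\in\Irr(G)\mid\chi(1)_\pi=|G|_\pi\},\qquad
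  z_\pi(G)=|\dz_\pi(G)|.\]
Thus $\dz_\pi(G)=\bigcap_{p\in\pi}\dz_p(G)$ and $z_\emptyset=k$. If
$N\unlhd G$ and $\chi\in\Irr(G)$ lies over $\theta\in\Irr(N)$, then
$\chi(1)/\theta(1)$ divides $|G:N|$. In particular $z_\pi(G)=0$ when
$\mrO_\pi(G)\ne1$. By the Schur--Zassenhaus theorem, $l_\pi(G)=l_\pi(G/N)$ for
every normal $\pi$-subgroup $N$. A subgroup is \emph{TI} if it meets each of
its other conjugates trivially.

\subsection{Hall subgroups}
We often use Wielandt's theorem \cite{Wi54}: if $G$ has a nilpotent Hall
$\pi$-subgroup $H$, then every $\pi$-subgroup of $G$ lies in a conjugate
of~$H$.

\begin{defn}
The group $G$ satisfies $(\mathrm N_\pi)$ if all its $\pi$-subgroups are
nilpotent. It satisfies $(\mathrm S_\pi)$ if, in addition, each of its subgroups
has a Hall $\pi$-subgroup.
\end{defn}

\begin{lem}\label{lem:hall}
Let $G$ satisfy $(\mathrm N_\pi)$.
\begin{enumerate}[\rm(a)]
\item If $K\unlhd G$ and both $K$ and $G/K$ have Hall $\pi$-subgroups, then so
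 does $G$.
\item Property $(\mathrm S_\pi)$ passes to sections, direct products, central
 extensions, and subsets of $\pi$.
\item Let $p\ne r$ be in $\pi$ and let $P\le G$ be a $p$-subgroup. Then
 $r\nmid|\N_G(P):\Ce_G(P)|$. If $G$ satisfies $(\mathrm S_\pi)$ and $P$
 normalizes $X\le G$, then $|\Ce_X(P)|_r=|X|_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a Hall $\pi$-subgroup of $K$. By Wielandt's theorem and the Frattini
argument, $\N_G(H)/H$ has a normal $\pi'$-subgroup with quotient $G/K$. Now (a)
follows from the Schur--Zassenhaus theorem.

Property $(\mathrm S_\pi)$ says that every subgroup has a nilpotent Hall
$\pi$-subgroup. This passes to sections and to subsets of $\pi$. Direct products
and central extensions inherit $(\mathrm N_\pi)$, and hence $(\mathrm S_\pi)$
by~(a).

An $r$-element normalizing $P$ generates a nilpotent group together with $P$,
so it centralizes $P$. For the last claim, take a Hall $\pi$-subgroup of $XP$
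containing $P$. Its Sylow $r$-subgroup lies in $\Ce_X(P)$.
\end{proof}

\subsection{Chains and weights}
Let $\cS_\pi(G)$ be the poset of non-trivial $\pi$-subgroups of $G$. For a
chain $\sigma$ in it, let $|\sigma|$ be the number of its members and
$G_\sigma$ its stabilizer. The \emph{top} of $\sigma$ is its largest member, or
the trivial group if $\sigma$ is empty. For a numerical invariant $f$ of finite
groups we put
\[(A_\pi f)(G)=\sum_\sigma\frac{(-1)^{|\sigma|}}{|G:G_\sigma|}\,f(G_\sigma),
  \qquad \kappa_\pi=A_\pi k,\]
where $\sigma$ runs over all chains, including the empty one. Since $|X|\,k(X)$
counts the commuting pairs in a group $X$,
\begin{equation}\label{eq:euler}
 \kappa_\pi(G)=-\frac1{|G|}\sum_{gh=hg}
 \widetilde\chi\big(\cS_\pi(G)^{\langle g,h\rangle}\big),
\end{equation}
where $\widetilde\chi$ is the reduced Euler characteristic. Restricting the sum
to $\pi'$-elements $g$ gives $(A_\pi l_\pi)(G)$. Both sums are unchanged when
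the poset is replaced by a $G$-homotopy equivalent one. The next lemma adapts
an argument of Kn\"orr and Robinson \cite{KR89}.

\begin{lem}\label{lem:KR}
Let $G$ satisfy $(\mathrm N_\pi)$. If $\mrO_\pi(G)\ne1$, then $\kappa_\pi(G)=0$.
In general,
\[w_\pi(G)-l_\pi(G)=\sum_Q(z_\pi-\kappa_\pi)(\N_G(Q)/Q),\]
where $Q$ runs over the $\pi$-subgroups of $G$ up to conjugacy.
\end{lem}

\begin{proof}
If $U=\mrO_\pi(G)\ne1$, then $Q\le QU\ge U$ contracts every poset in
\eqref{eq:euler}. In general, the same contraction with
$U=\langle g_\pi\rangle$ applies to the terms with $g_\pi\ne1$. Hence
$\kappa_\pi=A_\pi l_\pi$.

Sort the non-empty chains in $(A_\pi l_\pi)(G)$ by their smallest member $Q$.
Since $\pi$-subgroups are nilpotent, $U\mapsto\N_U(Q)$ is an
$\N_G(Q)$-homotopy equivalence from $\cS_\pi(G)_{>Q}$ to
$\cS_\pi(\N_G(Q))_{>Q}\cong\cS_\pi(\N_G(Q)/Q)$. Factoring out $Q$ does not
change $l_\pi$ of a stabilizer. Therefore
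\[\kappa_\pi(G)=l_\pi(G)-\sum_{Q\ne1}\kappa_\pi(\N_G(Q)/Q).\]
As $w_\pi(G)=\sum_Qz_\pi(\N_G(Q)/Q)$, the formula follows.
\end{proof}

\begin{lem}\label{lem:product}
Let $G$ satisfy $(\mathrm N_\pi)$ and let $\rho,\rho'\subseteq\pi$ be disjoint.
Then $(A_{\rho\cup\rho'}f)(G)=(A_\rho A_{\rho'}f)(G)$ for every $f$.
\end{lem}

\begin{proof}
The right-hand side is a sum over pairs of a chain $\sigma$ in $\cS_\rho(G)$
and a chain $\tau$ in $\cS_{\rho'}(G_\sigma)$. By $(\mathrm N_\pi)$, these are
the pairs of chains whose tops commute. A chain $\gamma$ in
$\cS_{\rho\cup\rho'}(G)$ gives such a pair by taking the non-trivial
$\rho$-parts and $\rho'$-parts of its members, and
$G_\gamma=G_\sigma\cap G_\tau$.

The chains $\gamma$ giving $(\sigma,\tau)$ correspond to the lattice paths from
$(0,0)$ to $(|\sigma|,|\tau|)$ with steps $(1,0)$, $(0,1)$, $(1,1)$, and
$|\gamma|$ is the number of steps. So $\sum_\gamma(-1)^{|\gamma|}$ is the
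coefficient of $x^{|\sigma|}y^{|\tau|}$ in $(1+x+y+xy)^{-1}$, which is
$(-1)^{|\sigma|+|\tau|}$.
\end{proof}

We identify blocks with their idempotents. Let $b$ be a $p$-block of $G$ and
$\sigma$ a chain in $\cS_p(G)$ with top $P$. Then $b_\sigma=\Br_P(b)$ is the
sum of the blocks of $G_\sigma$ inducing to $b$. Let $k(b_\sigma)$ be the number
of irreducible characters in these blocks.

By \cite{OA26}, every $p$-block of every finite group has as many irreducible
Brauer characters as conjugacy classes of weights. By \cite[Thm.~4.6]{KR89},
this is equivalent to the following statement.

\begin{thm}[\cite{OA26,KR89}]\label{thm:AWC}
For every $p$-block $b$ of a finite group $G$,
\[\sum_\sigma\frac{(-1)^{|\sigma|}}{|G:G_\sigma|}\,k(b_\sigma)=
 \begin{cases}1&\text{if $b$ has defect zero},\\0&\text{otherwise}.\end{cases}\]
In particular $\kappa_p(G)=z_p(G)$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
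\section{Simple groups with a nilpotent Hall subgroup}\label{sec:simple}

\begin{defn}\label{def:balanced}
A finite group $K$ is \emph{$\pi$-balanced} if it has an abelian Hall
$\pi$-subgroup and there is a positive integer $m$ such that the following
numbers all lie in $\{1,m,m^2,\ldots\}$:
\begin{enumerate}[\rm(a)]
\item the order of any intersection of Hall $\pi$-subgroups of $K$;
\item $\chi(1)_\pi$, for any $\pi$-subgroup $Q\le K$ and any
 $\chi\in\Irr(\Ce_K(Q))$.
\end{enumerate}
\end{defn}

Then every $p\in\pi\cap\pi(K)$ divides $m$, so each of these numbers is
determined by its $p$-part. For an odd prime $\ell\nmid q$, let $e_\ell(q)$ be
the order of $q$ modulo $\ell$.

\begin{defn}\label{def:exc}
A pair $(S,\pi)$ is \emph{exceptional} if $\pi\cap\pi(S)$ is the disjoint union
of two non-empty sets $\pi_1$ and $\pi_2$ such that either
\begin{enumerate}[\rm(1)]
\item $S=J_4$, $\pi_1=\{7\}$ and $\pi_2=\{5\}$; or
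\item $S=\Omega^-_{4d}(q)$ with $d\ge3$ odd, all $\ell\in\pi_1\cup\pi_2$ are
 prime to $2q$, and $e_\ell(q)=d$ on $\pi_1$ while $e_\ell(q)=2d$ on $\pi_2$.
\end{enumerate}
\end{defn}

The groups in (2) are simple. By Zsigmondy's theorem, suitable sets $\pi$ exist
for all $(d,q)\ne(3,2)$. This section is devoted to the following dichotomy.

\begin{thm}\label{thm:dichotomy}
Let $S$ be a non-abelian simple group with a nilpotent Hall $\pi$-subgroup, and
suppose that $|\pi\cap\pi(S)|\ge2$. If $(S,\pi)$ is not exceptional, then the
Schur multiplier of $S$ is a $\pi'$-group and every perfect central extension
of $S$ is $\pi$-balanced.
\end{thm}

The Hall subgroups of the simple groups are known; see \cite{VR11}. We derive
the part of this classification that we need, in the form in which we use it.

\subsection{Sylow tori}
Let $\bG$ be a simple algebraic group of simply connected type, $F$ a Frobenius
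endomorphism for an $\FF_q$-structure, and $G=\bG^F$. We use the theory of
Sylow $e$-tori \cite{BM92}; see also \cite[\S3.5]{GM20}. The $e$-th cyclotomic
polynomial is denoted by $\Phi_e$.

\begin{lem}\label{lem:two-tori}
Let $e\ne e'$, and suppose that $\Phi_e$ and $\Phi_{e'}$ divide the order
polynomial of $(\bG,F)$. If some $F$-stable maximal torus contains both a Sylow
$e$-torus and a Sylow $e'$-torus, then $G$ has type ${}^2\ty D_{2d}$ with
$d\ge3$ odd, and $\{e,e'\}=\{d,2d\}$.
\end{lem}

\begin{proof}
The dimensions of the two Sylow tori add up to at most the rank. In the
exceptional types, the order formulas show that a non-trivial Sylow torus has
dimension greater than half the rank, except for $e\in\{1,2\}$ in type
${}^3\ty D_4$. There the centralizers are maximal tori of polynomial orders
$\Phi_1^2\Phi_3$ and $\Phi_2^2\Phi_6$, so the two tori do not commute. Hence
$G$ is classical.

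Replacing the variable $x$ by $-x$ reduces type ${}^2\ty A_{n-1}$ to type
$\ty A_{n-1}$. In that type $e,e'\ge2$, because the Sylow $1$-torus is maximal.
In types $\ty A_{n-1}$, $\ty B_n$, $\ty C_n$, $\ty D_n$ and ${}^2\ty D_n$, a
maximal torus is described by a partition of $n$ with signed parts. A part of
size $j$ and sign $\pm$ contributes $x^j\mp1$ to the polynomial order. In type
$\ty A$ all signs are $+$ and one factor $x-1$ is removed. In types $\ty D$ and
${}^2\ty D$, where we take $n\ge4$, the product of the signs is prescribed.

Put $(d,\epsilon)=(e,+)$ in type $\ty A$ or if $e$ is odd, and
$(d,\epsilon)=(e/2,-)$ otherwise. A part contributing $\Phi_e$ has size
divisible by $d$, and has sign $\epsilon$ if its size is $d$. The multiplicity
of $\Phi_e$ in the order of $\bG$ is $a=\lfloor n/d\rfloor$, with one exception:
in types $\ty D$ and ${}^2\ty D$, if $d\mid n$ and $\epsilon^{n/d}$ is not the
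prescribed sign, then $a=n/d-1$.

Our torus has $a$ parts contributing $\Phi_e$, and all of them have size $d$.
This is clear if $a=\lfloor n/d\rfloor$. Otherwise a larger part would have size
$2d$ and sign $+$, and splitting it into two parts of size $d$ and sign
$\epsilon$ would give multiplicity $a+1$.

Define $d'$, $\epsilon'$, $a'$ in the same way for $e'$. Since
$(d,\epsilon)\ne(d',\epsilon')$, we get $ad+a'd'\le n$. But $ad\ge n/2$, with
equality only if $a=1$ and $n=2d$, and similarly for $a'd'$. So $n=2d=2d'$ and
$\epsilon\ne\epsilon'$, which is the assertion.
\end{proof}

\begin{lem}\label{lem:one-torus}
Let $e\ge1$, and let $\pi\subseteq\pi(G)$ consist of odd primes not dividing
$q$. Suppose that for each $\ell\in\pi$, the only cyclotomic factor of the order
polynomial whose value at $q$ is divisible by $\ell$ is $\Phi_e$. Then $\Z(G)$
is a $\pi'$-group, and every central quotient of $G$ is $\pi$-balanced with
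$m=\Phi_e(q)_\pi$.
\end{lem}

\begin{proof}
The Hall $\pi$-subgroups of $G$ are the groups $(\bS^F)_\pi$, where $\bS$ is a
Sylow $e$-torus. As the Sylow $\ell$-subgroups are abelian, each $\ell\in\pi$ is
good for $\bG$ and prime to $|\Z(G)|$; see \cite[\S2.1]{Ma14}.

Let $Q\le G$ be a $\pi$-subgroup and $\bL=\Ce_\bG(Q)$. The connected centralizer
of an $\ell$-element is a Levi subgroup when $\ell$ is good
\cite[Prop.~13.16]{CE04}. Levi subgroups of $\bG$ have simply connected derived
group, so centralizers of semisimple elements in them are connected. Applying
this to generators of $Q$ of prime power order, one after the other, we see
that $\bL$ is an $F$-stable Levi subgroup.

Since $\Z(\bL)=\Z(\bG)\Z^\circ(\bL)$, the order of
$(\Z(\bL)/\Z^\circ(\bL))^F$ divides $|\Z(G)|$. Hence $Q\le(\bT^F)_\pi$, where
$\bT$ is the Sylow $e$-torus of $\Z^\circ(\bL)$. A Sylow $e$-torus of $\bG$
containing $Q$ lies in $\bL$, and therefore contains $\bT$. So if $Q$ is an
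intersection of Hall $\pi$-subgroups, then $Q=(\bT^F)_\pi$, and $|Q|$ is a power
of $m$.

By Lusztig's Jordan decomposition (see \cite[\S2.6]{GM20}), the degree of
$\chi\in\Irr(\bL^F)$ has the form $c\,f(q)$. Here $f$ is a monic divisor in
$\QQ[x]$ of the order polynomial of $\bL$, and the rational number $c$ involves
only bad primes and prime divisors of $|\Z(G)|$. So $\chi(1)_\pi$ is a power of
$m$. Finally, factoring out a central $\pi'$-subgroup is compatible with Hall
$\pi$-subgroups, their intersections, and centralizers of $\pi$-subgroups.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:dichotomy}}

\begin{proof}
We may assume $\pi\subseteq\pi(S)$. For every odd prime $\ell\in\pi(S)$ there is
a class of $\ell$-elements of even size in $S$ \cite[\S2]{BF16}. Hence
$2\notin\pi$.

Suppose that $S=\fA_n$ and that $p<r$ lie in $\pi$. The centralizer in $\fS_n$
of a Sylow $r$-subgroup is the product of an $r$-group and $\fS_j$, where $j$ is
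the remainder of $n$ modulo $r$. As $n-j\ge r>p$, it contains no Sylow
$p$-subgroup. So $S$ is not alternating.

For the sporadic groups and the Tits group, the centralizer orders in
\cite{Atlas} leave only $(J_4,\{5,7\})$ and $(J_1,\{3,5\})$. The group $J_1$ has
trivial Schur multiplier. Its elements of orders $3$ and $5$ have centralizers
$C_3\times D_{10}$ and $C_5\times\fS_3$, and each of its character degrees is
$120$ or prime to $15$. So it is balanced with $m=15$.

Now let $S$ be of Lie type. The defining characteristic is not in $\pi$,
because the corresponding Sylow subgroups of $S$ contain their centralizers.
Assume first that $S=G/\Z(G)$ with $G=\bG^F$ as above. Then $G$ also has a
nilpotent Hall $\pi$-subgroup.

Let $\ell\in\pi$ and $e=e_\ell(q)$. For a Sylow $e$-torus $\bS$ put
$W_e=\N_G(\bS)/\Ce_G(\bS)$. The prime $\ell$ divides $\Phi_j(q)$ only for
$j=e\ell^i$. We note that
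\begin{equation}\label{eq:We}
\text{if $\Phi_{e\ell^i}$ divides the order polynomial and $i\ge1$, then so does
$\Phi_e$, and $\ell\mid|W_e|$.}
\end{equation}
In type ${}^3\ty D_4$ the hypothesis forces $\ell=3$, and then $|W_e|=12$. In
the other types $|G|=q^N\prod_j(q^{d_j}-\epsilon_j)$ with $\epsilon_j=\pm1$, and
$|W_e|$ is the product of those $d_j$ for which $\Phi_e$ divides
$x^{d_j}-\epsilon_j$; see \cite{LS99}. If $\Phi_{e\ell^i}$ divides
$x^{d_j}-\epsilon_j$, then so does $\Phi_e$, and $\ell\mid d_j$. This proves
\eqref{eq:We}. In particular $\bS\ne1$.

Let $r\in\pi\setminus\{\ell\}$, and let $P$ and $R$ be commuting Sylow
subgroups of $G$ for $\ell$ and $r$. By \cite[Thm.~5.14]{Ma07} we can choose
$\bS$ with $\N_G(P)\le\N_G(\bS)$. Indeed, the exceptions in that theorem have
$\ell=3$ and $G=\SL_3(q)$, $\SU_3(q)$ or $\ty G_2(q)$ with $P$ non-abelian.
There $\Ce_G(P)$ is a $3$-group, so they do not arise.

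Now $(\bS^F)_\ell\le P$, so every $g\in R$ normalizes $\bS$ and centralizes
$(\bS^F)_\ell$. The $g$-fixed elements of the $F$-stable subtorus $[\bS,g]$ have
order dividing that of $g$, since their norm under $\langle g\rangle$ is
trivial. But a non-trivial $F$-stable subtorus of $\bS$ has a rational point of
order $\ell$. Thus $[\bS,g]=1$, and we have shown that
\begin{equation}\label{eq:index}
 r\nmid|G:\Ce_G(\bS)|.
\end{equation}
Hence $\Ce_\bG(\bS)$ contains a Sylow $e_r(q)$-torus of $\bG$. If $e_\ell(q)$ is
not constant on $\pi$, Lemma~\ref{lem:two-tori} shows that $(S,\pi)$ is
exceptional.

So $e_\ell(q)=e$ for all $\ell\in\pi$. As $|\pi|\ge2$, \eqref{eq:index} shows
that $W_e$ is a $\pi'$-group. By \eqref{eq:We}, Lemma~\ref{lem:one-torus}
applies. In the groups with an exceptional Schur multiplier
\cite[Table~6.1.3]{GLS98}, distinct odd prime divisors $\ell\nmid q$ of the
order have distinct values $e_\ell(q)$. So $G$ is the universal covering group
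of $S$, and we are done in this case.

It remains to consider ${}^2\ty B_2(q^2)$, ${}^2\ty G_2(q^2)$ and
${}^2\ty F_4(q^2)$. Here $3\notin\pi$. This needs proof only for
${}^2\ty F_4(q^2)$, where an element of order $3$ has centralizer
$\SU_3(q^2)$ \cite{Ma91}, so that the centralizer of a Sylow $3$-subgroup is a
$3$-group. The role of the $\Phi_e$ is now played by $x^2-1$ and the non-linear
irreducible factors of the order polynomial over $\QQ(q)$; see \cite{BM92}.
Each $\ell\in\pi$ is good and divides $\Phi(q)$ for exactly one such factor
$\Phi$, and the Sylow $\Phi$-tori are maximal tori.

The proof of Lemma~\ref{lem:one-torus} applies to any set of such primes with
the same $\Phi$, now with $f\in\QQ(q)[x]$. For a Sylow $\ell$-subgroup $P$, it
shows that $\Ce_\bG(P)$ has a Sylow $\Phi$-torus in its center, and so equals
that torus. Thus all primes in $\pi$ belong to the same $\Phi$, and $S$ is
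$\pi$-balanced. This also excludes ${}^2\ty B_2(8)$, so the Schur multiplier of
$S$ is trivial.
\end{proof}

\subsection{The exceptional pairs}

\begin{lem}\label{lem:exc}
Let $(S,\pi)$ be exceptional. Then $S$ has a cyclic Hall $\pi$-subgroup
$H_1\times H_2$, where $H_i$ is a TI Hall $\pi_i$-subgroup. The group $S$ does
not satisfy $(\mathrm S_\pi)$.
\end{lem}

\begin{proof}
The group $J_4$ has a cyclic Hall subgroup of order $35$, and its subgroup
$\fA_7$ has no subgroup of that order \cite{Atlas}.

Let $S=\Omega^-_{4d}(q)$. Write the natural module as $V_1\perp V_2$, where both
summands have dimension $2d$, with $V_1$ of plus type and $V_2$ of minus type.
Let $H_1$ and $H_2$ be the $\pi$-parts of the cyclic groups
$\GL_1(q^d)\le\GO(V_1)$ and $\GU_1(q^d)\le\GO(V_2)$. They have odd order, so
they lie in $S$. The order formula gives $|S|_\pi=(q^{2d}-1)_\pi$, so
$H_1\times H_2$ is a Hall $\pi$-subgroup.

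An element $1\ne x\in H_i$ has $2d$ distinct eigenvalues on $V_i$, none of them
in $\FF_q$. For $i=1$ this uses that $d$ is odd. So its centralizer in the full
orthogonal group is $\GL_1(q^d)\times\GO(V_2)$ if $i=1$, and
$\GO(V_1)\times\GU_1(q^d)$ if $i=2$. This centralizer has $H_i$ as a normal Hall
$\pi_i$-subgroup. Hence $H_i$ is TI.

Both $H_1$ and $H_2$ fix singular points, and $S$ is transitive on singular
points. So a point stabilizer has $\pi'$-index in $S$. It has no Hall
$\pi$-subgroup, because $H_1\times H_2$ fixes no point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Character degrees and the Brauer correspondence}\label{sec:blocks}

In this section $p\ne r$ are primes, and blocks are $p$-blocks unless stated
otherwise. Let $\cO$ be a sufficiently large complete discrete valuation ring of
characteristic zero whose residue field $\FF$ is algebraically closed of
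characteristic $p$.

Let a $p$-group $P$ act on a finite group $K$, with Brauer homomorphism
$\Br_P\colon(\FF K)^P\to\FF\Ce_K(P)$. For each block $a$ of $\Ce_K(P)$ there is
a unique $P$-stable block $b$ of $K$ with $\Br_P(b)a=a$. We write $b=a^K$. If
$P_1\unlhd P$ and $K_1=\Ce_K(P_1)$, then $a^K=(a^{K_1})^K$.

\begin{thm}\label{thm:blocks}
Suppose that $K\rtimes P$ satisfies $(\mathrm S_{\{p,r\}})$. Let $a$ be a block
of $\Ce_K(P)$ and $b=a^K$. Then
\[\chi(1)_r=\zeta(1)_r\qquad
  \text{for all }\chi\in\Irr(b)\text{ and }\zeta\in\Irr(a).\]
\end{thm}

For $P=1$ this says that $\chi(1)_r$ is constant on blocks. For $p\nmid|K|$ it
concerns the Glauberman correspondence, and follows from work of Watanabe
\cite{Wa99}.

\subsection{Extensions of prime degree}
The following lemma belongs to the theory of isomorphic blocks of Alperin
\cite{Al76} and Dade \cite{Da73}. We give a direct proof.

\begin{lem}\label{lem:split}
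Let $A$ satisfy $(\mathrm N_{\{p,r\}})$, let $L\unlhd A$ have index $r$, and let
$c$ be an $A$-stable block of $L$. Then $c$ is the sum of $r$ blocks of $A$,
permuted regularly by $\Lambda=\Irr(A/L)$. For each $g\in A$, the algebra
$\cO Ac$ has a central unit lying in $g\cO L$.
\end{lem}

\begin{proof}
The characters of $A$ over a given $\theta\in\Irr(c)$ form one $\Lambda$-orbit.
So $\Lambda$ is transitive on the blocks covering $c$. Suppose that there is
only one, so that $c$ is a block of $A$.

Let $D$ be a defect group of $c$ in $L$. It is also one in $A$. By Brauer's
extended first main theorem, $\Br_D(c)$ is the sum of an $\N_L(D)$-orbit
$\mathcal X$ of blocks of $\Ce_L(D)$, and also the sum of an $\N_A(D)$-orbit
$\mathcal Y$ of blocks of $\Ce_A(D)$. Each of these blocks has a unique
irreducible Brauer character. By Lemma~\ref{lem:hall}(c), $|\mathcal X|$ and
$|\mathcal Y|$ are prime to $r$. The same lemma and $A=L\N_A(D)$ give
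$|\Ce_A(D):\Ce_L(D)|=r$.

So $\Ce_A(D)$ fixes a block in $\mathcal X$. The Brauer character of that block
has $r$ extensions to $\Ce_A(D)$, and their blocks form a regular
$\Lambda$-orbit in $\mathcal Y$. As $\Lambda$ commutes with the transitive
action of $\N_A(D)$, it acts freely on $\mathcal Y$. This contradicts
$r\nmid|\mathcal Y|$.

Now let $g\notin L$ and $1\ne\mu\in\Lambda$. Number the $r$ blocks so that the
automorphism $h\mapsto\mu(h)h$ of $\cO A$ sends $b_i$ to $b_{i+1}$. It
multiplies the central unit $\sum_i\mu(g)^{-i}b_i$ by $\mu(g)$, so this unit
lies in $g\cO L$.
\end{proof}

\begin{lem}\label{lem:dz}
Theorem~\ref{thm:blocks} holds if $P=\langle x\rangle$ has order $p$ and $a$ has
defect zero.
\end{lem}

\begin{proof}
Put $A=K\rtimes P$ and $C=\Ce_K(P)$, so that $\N_A(P)=P\times C$. The
idempotents $b$ and $a$ are blocks of $A$ and of $P\times C$, and the latter has
defect group $P$. By the first main theorem they are Brauer correspondents with
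defect group $P$. So $b$ has defect zero in $K$, and as a block of $A$ it
consists of the $p$ extensions of $\chi$. Let $\widehat\chi$ be one of them.

By the second main theorem, for $0<i<p$ there is an algebraic integer $d_i$ with
$\widehat\chi(x^iy)=d_i\zeta(y)$ for all $p'$-elements $y\in C$. The
orthogonality relations for generalized decomposition numbers give
$p\,d_i\overline{d_i}=p$, so $d_i$ is a unit. Moreover $\widehat\chi$ vanishes
on the elements of $A\setminus K$ not conjugate to any such $x^iy$. The central
characters satisfy
\[\omega_{\widehat\chi}\big((x^iy)^A\big)=d_i\,n\,\omega_\zeta(y^C),
  \qquad\text{where }n=\frac{|K:C|\,\zeta(1)}{\chi(1)}.\]
Taking $y=1$ shows that $n$ is an integer.

Suppose that $r\mid n$. Then the central characters of all extensions of $\chi$
vanish modulo $r$ outside $K$, so these extensions lie in one $r$-block. This
contradicts Lemma~\ref{lem:split}, applied with $p$ and $r$ interchanged to the
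$r$-block of $\chi$. So $r\nmid n$. Since $r\nmid|K:C|$ by
Lemma~\ref{lem:hall}(c), we get $\chi(1)_r=\zeta(1)_r$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:blocks}}

\begin{proof}
We use induction, first on $|K:\Z(K)|$ and then on $|K|$. So the theorem is
available for all proper subgroups of $K$. We may assume $K\ne1$. Let $L$ be
maximal among the proper $P$-stable normal subgroups of $K$, and put
$C=\Ce_K(P)$.

Choose $\eta\in\Irr(\Ce_L(P))$ below $\zeta$. Let $a_0$ be its block and
$c=a_0^L$. Then $\Br_P(bc)\,aa_0=aa_0\ne0$, so $b$ covers $c$. Hence $\chi$ lies
over some $\theta\in\Irr(c)$, and $\theta(1)_r=\eta(1)_r$ by induction.

\smallskip
\emph{Step 1. We may assume that $c$ is $K$-stable.}
Suppose that its stabilizer $T$ is proper. By the Fong--Reynolds theorem, $bc$
is a block of $T$ and $\chi$ is induced from some $\chi'\in\Irr(bc)$.

The central idempotent $c^*=\Br_P(c)$ of $\FF\Ce_L(P)$ is fixed by $\Ce_T(P)$
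and is orthogonal to its conjugates under $C\setminus\Ce_T(P)$. Lift it to
$\cO$ and apply it to a module affording $\zeta$. This gives a character
$\zeta'\in\Irr(\Ce_T(P))$ which induces to $\zeta$. Its block $a'$ is a summand
of the idempotent $ac^*\in\FF\Ce_T(P)$. So $\Br_P(bc)a'=a'$, and
$\chi'(1)_r=\zeta'(1)_r$ by induction. Lemma~\ref{lem:hall}(c) gives
$|K:T|_r=|C:\Ce_T(P)|_r$, whence $\chi(1)_r=\zeta(1)_r$.

\smallskip
\emph{Step 2. We may assume that $S=K/L$ is non-abelian simple, of order
divisible by $r$.}
If $r\nmid|S|$, then $\chi(1)_r=\theta(1)_r$ and $\zeta(1)_r=\eta(1)_r$, and we
are done. Otherwise $P$ centralizes a non-trivial Sylow $r$-subgroup of the
chief factor $S$ of $K\rtimes P$. If $S$ is abelian, this forces $|S|=r$. If
not, $P$ normalizes each simple direct factor of $S$, so $S$ is simple.

Let $|S|=r$. Then $K=LC$. For $1\ne\mu\in\Irr(S)$, the automorphism
$h\mapsto\mu(h)h$ commutes with $P$ and with $\Br_P$. By Lemma~\ref{lem:split}
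it moves $b$, and so it moves $a$. Hence $\mu$ fixes neither $\chi$ nor
$\zeta$. Therefore $\chi(1)=\theta(1)$ and $\zeta(1)=\eta(1)$, and again we are
done.

\smallskip
\emph{Step 3. Reduction to a quasi-simple group.}
Following Dade \cite{Da73}, consider the group $U$ of those units of $\cO Kc$
which are homogeneous for the $S$-grading and centralize $\cO Lc$. The elements
of order $r$ generate $S$, so the degree map $U\to S$ is surjective by
Lemma~\ref{lem:split}. Its kernel $\Z(\cO Lc)^\times$ is central in $U$. Thus
$\hS=[U,U]$ is a finite perfect central extension of $S$, on which $P$ acts.

The Schur multiplier of $S$ has order prime to $p$. This is clear if
$p\nmid|S|$, and otherwise it follows from Theorem~\ref{thm:dichotomy} and
Lemma~\ref{lem:exc}. In the local ring $\Z(\cO Lc)$, roots of unity of order
prime to $p$ are scalars. So $\Z(\hS)$ consists of scalars. In particular $P$
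centralizes it, and $\hS\rtimes P$ satisfies $(\mathrm S_{\{p,r\}})$ by
Lemma~\ref{lem:hall}(b).

Let $f\in\cO\Z(\hS)$ be the idempotent of the inclusion
$\Z(\hS)\to\cO^\times$. Multiplication gives an isomorphism of $P$-algebras
\[\cO Lc\otimes\cO\hS f\cong\cO Kc,\]
since it is bijective in each degree. Both factors are permutation modules for
$P$, and Brauer quotients commute with tensor products of such modules. Hence
\[\FF\Ce_L(P)\Br_P(c)\otimes\FF\Ce_{\hS}(P)f\cong\FF C\Br_P(c).\]
Under these isomorphisms $b=c\otimes b_1$ and $a=a_0\otimes a_1$, where $a_1$ is
a block of $\Ce_{\hS}(P)$ and $b_1=a_1^{\hS}$.

Suppose that the theorem holds for $(\hS,P)$. By the first isomorphism,
$\chi(1)_r$ is constant on $b$. If $C=K$ then $a=b$, and we are done. Otherwise
$\zeta(1)_r$ is constant on $a$ by induction. For a block $\beta$, let
$g(\beta)$ be the greatest common divisor of its character degrees. As the
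decomposition map is surjective, $g(\beta)$ is also the greatest common divisor
of the dimensions of the simple modules over $\FF$. So it is multiplicative in
tensor products, and
\[\chi(1)_r=g(b)_r=g(c)_r\,g(b_1)_r=g(a_0)_r\,g(a_1)_r=g(a)_r=\zeta(1)_r.\]

\smallskip
\emph{Step 4. The theorem holds for $(\hS,P)$.}
Now let $a$ be a block of $\Ce_{\hS}(P)$ and $b=a^{\hS}$. Since
$|S|\le|K:\Z(K)|$, induction applies to the proper subgroups of $\hS$ containing
$\Z(\hS)$.

First let the acting group be $\langle y\rangle$, where $y\in\hS$ is a
$p$-element, possibly trivial. If $p\nmid|S|$, there is nothing to prove.
Otherwise $\hS$ is $\{p,r\}$-balanced by Theorem~\ref{thm:dichotomy} and
Lemma~\ref{lem:exc}. Its Sylow $p$-subgroups are abelian, so $a$ and $b$ have a
common defect group and $|\Ce_{\hS}(y)|_p=|\hS|_p$. All characters in a block
with abelian defect groups have height zero \cite{KM13}. Hence
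$\chi(1)_p=\zeta(1)_p$ for $\chi\in\Irr(b)$ and $\zeta\in\Irr(a)$. By
Definition~\ref{def:balanced}(b), also $\chi(1)_r=\zeta(1)_r$.

In general we may assume that $P\ne1$ acts faithfully. Let $x\in\Z(P)$ have
order $p$. By induction the theorem holds for $(\Ce_{\hS}(x),P)$, so we may
assume $P=\langle x\rangle$. By Lemma~\ref{lem:dz} we may also assume that a
defect group of $a$ contains an element $y\ne1$.

Then there is a block $a'$ of $\Ce_{\hS}(\langle x,y\rangle)$ with
$(a')^{\Ce_{\hS}(x)}=a$. Put $a''=(a')^{\Ce_{\hS}(y)}$. By transitivity,
$(a'')^{\hS}=b$. The subgroups $\Ce_{\hS}(x)$ and $\Ce_{\hS}(y)$ are proper and
contain the center. So by induction all degrees in $a$, $a'$ and $a''$ have the
same $r$-part. By the case of $\langle y\rangle$ treated first, so do the
degrees in $a''$ and $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
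\section{The weight equality and Hall subgroups}\label{sec:main}

We come to the main result.

\begin{thm}\label{thm:main}
Let $G$ be a finite group all of whose $\pi$-subgroups are nilpotent. The
following are equivalent.
\begin{enumerate}[\rm(a)]
\item $w_\pi(X)=l_\pi(X)$ for every subgroup $X$ of $G$.
\item Every subgroup of $G$ has a Hall $\pi$-subgroup.
\item Every simple section of $G$ has a Hall $\pi$-subgroup.
\end{enumerate}
\end{thm}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:positive}
If $G$ satisfies $(\mathrm S_\pi)$, then $\kappa_\pi(G)=z_\pi(G)$ and
$w_\pi(G)=l_\pi(G)$.
\end{prop}

\begin{proof}
We may assume that $\pi$ is finite. Let $\rho\subseteq\pi$ and
$p\in\pi\setminus\rho$. We claim that
\begin{equation}\label{eq:step}
 (A_pz_\rho)(X)=z_{\rho\cup\{p\}}(X)
\end{equation}
for every group $X$ satisfying $(\mathrm S_\pi)$.

Let $b$ be a $p$-block of $X$, let $\sigma$ be a chain in $\cS_p(X)$ with top
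$P$, and let $r\in\rho$. We have $\Ce_X(P)\unlhd X_\sigma$, and
$|\Ce_X(P)|_r=|X_\sigma|_r=|X|_r$ by Lemma~\ref{lem:hall}(c). Each character
$\psi$ in $b_\sigma$ lies over a character $\zeta$ in a block $a$ of $\Ce_X(P)$
with $a^X=b$. Theorem~\ref{thm:blocks} applies, because
$X\rtimes P\cong X\times P$. It gives
\[\psi(1)_r=\zeta(1)_r=\chi(1)_r\qquad\text{for all }\chi\in\Irr(b).\]

So either all characters in all the $b_\sigma$ belong to the sets
$\dz_\rho(X_\sigma)$, or none does. Sum the identity of Theorem~\ref{thm:AWC}
over the blocks $b$ of the first kind. The left-hand side becomes
$(A_pz_\rho)(X)$, and the right-hand side counts $\dz_\rho(X)\cap\dz_p(X)$. This
proves \eqref{eq:step}.

By Lemma~\ref{lem:product}, \eqref{eq:step} and induction on $|\pi|$, we get
$\kappa_\pi=z_\pi$ on all groups satisfying $(\mathrm S_\pi)$. These include the
sections $\N_G(Q)/Q$, so Lemma~\ref{lem:KR} gives $w_\pi(G)=l_\pi(G)$.
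\end{proof}

\begin{prop}\label{prop:minimal}
Let $X$ satisfy $(\mathrm N_\pi)$. Suppose that $X$ has no Hall $\pi$-subgroup,
but that each of its proper subgroups has one. Then $w_\pi(X)>l_\pi(X)$.
\end{prop}

\begin{proof}
Put $O=\mrO_\pi(X)$. If a $\pi$-subgroup $Q$ does not contain $O$, then
$\N_{QO}(Q)/Q$ is a non-trivial normal $\pi$-subgroup of $\N_X(Q)/Q$, and $Q$
carries no weight. So passing to $X/O$ changes neither $w_\pi$ nor $l_\pi$. It
also preserves the hypotheses, so we may assume $O=1$. Then $\N_X(Q)$ is proper,
and hence satisfies $(\mathrm S_\pi)$, for every $Q\in\cS_\pi(X)$. By
Lemma~\ref{lem:KR} and Proposition~\ref{prop:positive},
\[w_\pi(X)-l_\pi(X)=z_\pi(X)-\kappa_\pi(X).\]

Let $M$ be a maximal $\pi$-subgroup of $X$, let $p\in\pi(M)$ and put
$P=\mrO_p(M)$. By Wielandt's theorem, $M$ is a Hall $\pi$-subgroup of
$\N_X(P)$. So $P$ is a Sylow $p$-subgroup of its normalizer, and therefore of
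$X$. Thus $M$ is a Hall $\pi(M)$-subgroup of $X$, and
$\pi(M)=\pi\cap\pi(\N_X(P))$ is determined by any one of its members $p$.

It follows that the sets $\pi(M)$ form a partition $\pi_1,\ldots,\pi_t$ of
$\pi\cap\pi(X)$. Here $t\ge2$, as $X$ has no Hall $\pi$-subgroup. The group $X$
satisfies $(\mathrm S_{\pi_i})$ for each $i$, and $\cS_\pi(X)$ is the disjoint
union of the posets $\cS_{\pi_i}(X)$. Put $E_i=\Irr(X)\setminus\dz_{\pi_i}(X)$.
By Proposition~\ref{prop:positive},
\[k(X)-\kappa_\pi(X)=\sum_{i=1}^t\big(k(X)-\kappa_{\pi_i}(X)\big)
  =\sum_{i=1}^t|E_i|.\]
On the other hand, $k(X)-z_\pi(X)=|E_1\cup\dots\cup E_t|$. The trivial
character lies in every $E_i$, so $z_\pi(X)-\kappa_\pi(X)\ge t-1>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (b) and (c) are equivalent by Lemma~\ref{lem:hall}(a) and (b).
Proposition~\ref{prop:positive} shows that (b) implies (a). If (b) fails, apply
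Proposition~\ref{prop:minimal} to a subgroup which is minimal among those
without a Hall $\pi$-subgroup.
\end{proof}

\subsection{Linear groups}

\begin{cor}\label{cor:linear}
For each $n$ there is a constant $c(n)$ with the following property. Let
$s\ge5$ be a prime, and let $\pi$ be a set of primes $\ell>c(n)$, different from
$s$, on which $e_\ell(s)$ is constant. Then $w_\pi(G)=l_\pi(G)$ for every finite
subgroup $G$ of $\GL_n(\overline{\FF}_s)$.
\end{cor}

\begin{proof}
By \cite[Thm.~0.2]{LP11} there is $J=J(n)$ such that every finite subgroup $X$
of $\GL_n(\overline{\FF}_s)$ has normal subgroups $X_3\le X_2\le X_1$ with the
following properties: $|X:X_1|\le J$, the group $X_1/X_2$ is a direct product of
simple groups of Lie type in characteristic $s$, the group $X_2/X_3$ is
abelian, and $X_3$ is an $s$-group.

This bounds the degrees of the alternating sections of $G$, and hence the ranks
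of its sections of Lie type, in terms of $n$. Choose $c(n)\ge\max(J,3)$ larger
than the orders of the Weyl groups that can occur. Then all $\pi$-subgroups of
$G$ are abelian.

Let $S$ be a non-abelian simple section of $G$ that is not a $\pi'$-group. Then
$S$ is of Lie type over $\FF_q$ with $q$ a power of $s$, and $e=e_\ell(q)$ is
constant on $\pi$. By \eqref{eq:We}, a Sylow $e$-torus yields a Hall
$\pi$-subgroup of $S$. Now Theorem~\ref{thm:main} applies.
\end{proof}

By Dirichlet's theorem, every finite set of primes larger than $c(n)$ satisfies
the hypothesis for infinitely many $s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights of simple groups}\label{sec:wsimple}

A simple group may satisfy \eqref{eq:W} although some of its subgroups do not.
The complete answer is as follows.

\begin{thm}\label{thm:simple}
Let $S$ be a finite simple group with a nilpotent Hall $\pi$-subgroup. If
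$(S,\pi)$ is exceptional in the sense of Definition~\ref{def:exc}, then
$w_\pi(S)>l_\pi(S)$. Otherwise $w_\pi(S)=l_\pi(S)$.
\end{thm}

\subsection{The proof of Theorem~\ref{thm:simple}}

\begin{prop}\label{prop:balanced}
If $K$ is $\pi$-balanced, then $w_\pi(K)=l_\pi(K)$.
\end{prop}

\begin{proof}
We may assume that there is a prime $p\in\pi\cap\pi(K)$. For a $\pi$-subgroup
$U$, let $\widehat U$ be the intersection of the Hall $\pi$-subgroups containing
it. Let $Q$ be a $\pi$-subgroup and $X=\N_K(Q)/Q$. By Lemma~\ref{lem:KR} it
suffices to show that $z_\pi(X)=\kappa_\pi(X)$.

Since the Hall $\pi$-subgroups are abelian, $\widehat Q\unlhd\N_K(Q)$. So both
numbers vanish if $\widehat Q>Q$. Assume $\widehat Q=Q$. For
$U/Q\in\cS_\pi(X)$, the order of $\widehat U/Q$ is a positive power of $m$, and
so is divisible by $p$. The relations
\[U/Q\le\widehat U/Q\ge\mrO_p(\widehat U/Q)\]
show that the inclusion $\cS_p(X)\subseteq\cS_\pi(X)$ is an $X$-homotopy
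equivalence. By \eqref{eq:euler} and Theorem~\ref{thm:AWC},
$\kappa_\pi(X)=\kappa_p(X)=z_p(X)$.

The index $|\N_K(Q):\Ce_K(Q)|$ is a $\pi'$-number. Hence $|X|_\pi$ and
$\delta(1)_\pi$, for $\delta\in\Irr(X)$, are powers of $m$. They are equal if
and only if their $p$-parts are equal. Thus $z_p(X)=z_\pi(X)$.
\end{proof}

Let $X$ have a non-trivial cyclic TI Sylow $p$-subgroup $P$, and put
$N=\N_X(P)$. By Dade's theory of cyclic blocks \cite{Da66} (see also
\cite{Ro98}), there are a bijection
\begin{equation}\label{eq:dade}
 \Irr(X)\setminus\dz_p(X)\longrightarrow\Irr(N),\qquad\chi\mapsto\chi',
\end{equation}
and signs $\epsilon_\chi$ such that $\chi(g)=\epsilon_\chi\chi'(g)$ for all
$p$-singular $g\in N$.

\begin{lem}\label{lem:TI}
\begin{enumerate}[\rm(a)]
\item In this situation, let $r\ne p$ and suppose that $P$ centralizes a Sylow
 $r$-subgroup $R$ of $X$. If $\chi\in\dz_r(X)\setminus\dz_p(X)$, then
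 $\chi'\in\dz_r(N)$.
\item Let $H\ne1$ be a cyclic TI Hall subgroup of a group $X$, and put
 $\rho=\pi(H)$. Then $(A_\rho f)(X)=f(X)-f(\N_X(H))$ for every $f$. Moreover
 $\dz_p(X)=\dz_\rho(X)$ for all $p\in\rho$, and $\kappa_\rho(X)=z_\rho(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $1\ne y\in R$. Then $\chi'(xy)=0$ for all $1\ne x\in P$. If
$P\le\ker\chi'$, this gives $\chi'(y)=0$. Otherwise $\sum_{x\in P}\chi'(xy)=0$,
and again $\chi'(y)=0$. Hence $|R|$ divides $\chi'(1)$.

In (b), every non-empty chain lies in a unique conjugate of $H$, and its
stabilizer is the normalizer of that conjugate. As $\cS_\rho(H)$ has a largest
element, the formula for $A_\rho f$ follows. For $r\in\rho$ we have
$\dz_r(\N_X(H))=\emptyset$, so (a) gives $\dz_r(X)\subseteq\dz_p(X)$ for all
$p,r\in\rho$. Finally, $k(X)-k(\N_X(H))=z_p(X)$ by \eqref{eq:dade}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
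If $|\pi\cap\pi(S)|\le1$, use Lemma~\ref{lem:KR} and Theorem~\ref{thm:AWC}. In
the other non-exceptional cases, use Theorem~\ref{thm:dichotomy} and
Proposition~\ref{prop:balanced}.

Let $(S,\pi)$ be exceptional, with $H=H_1\times H_2$ as in Lemma~\ref{lem:exc}.
Let $1\ne Q\le H$ and $X=\N_S(Q)/Q$. If $Q\cap H_i\ne1$, then
$H_i\unlhd\N_S(Q)$. So $\mrO_\pi(X)\ne1$ unless $Q\in\{H_1,H_2,H\}$. For $Q=H$,
the group $X$ is a $\pi'$-group. For $Q=H_i$, it has a cyclic TI Hall
$\pi$-subgroup, and Lemma~\ref{lem:TI}(b) applies. So $z_\pi(X)=\kappa_\pi(X)$
in every case.

Choose $p\in\pi_1$ and $r\in\pi_2$, and put $N=\N_S(H_1)$. This is the
normalizer of a Sylow $p$-subgroup. By Lemmas~\ref{lem:product}
and~\ref{lem:TI}(b),
\[\kappa_\pi(S)=\kappa_{\pi_2}(S)-\kappa_{\pi_2}(N)=z_r(S)-z_r(N),\]
and $\dz_\pi(S)=\dz_p(S)\cap\dz_r(S)$. So Lemma~\ref{lem:KR} gives
\begin{equation}\label{eq:excess}
 w_\pi(S)-l_\pi(S)=z_r(N)-|\dz_r(S)\setminus\dz_p(S)|.
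\end{equation}

For $S=J_4$ we have $N\cong(7{:}3)\times\fS_5$, so $z_5(N)=10$. Exactly five
irreducible characters of $J_4$ have degree divisible by $5$ but not by $7$
\cite{Atlas}. The difference is therefore $5$; this is the example of
\cite{NS21}.

Now let $S=\Omega^-_{4d}(q)$. By \eqref{eq:excess} and Lemma~\ref{lem:TI}(a), it
suffices to find $\chi\in\Irr(S)$ of degree prime to $pr$ with
$\chi'\in\dz_r(N)$. For $n\ge3$, the group $\Omega^-_{2n}(q)$ has rank $3$ on
the singular points. The permutation character is $1+\alpha_n+\beta_n$, where
\[\alpha_n(1)=\frac{q(q^{n-2}-1)(q^n+1)}{q^2-1},\qquad
  \beta_n(1)=\frac{q^2(q^{2n-2}-1)}{q^2-1};\]
see \cite[\S2.6]{BVM22}. Modulo each of $p$ and $r$ we have $q^{2d}\equiv1$ and
$q^2\not\equiv1$. So $\alpha_{2d}$ and $\beta_{2d}$ have degree prime to $pr$.

In the notation of the proof of Lemma~\ref{lem:exc}, let
$Y=\Omega(V_2)\cong\Omega^-_{2d}(q)$. This is a $p'$-subgroup of $\Ce_S(H_1)$.
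Let $x\in H_1$ have order $p$, and let $y\in Y$. A point fixed by $xy$ is fixed
by $x$, so it lies in $V_2$. Hence
\[\pm\alpha_{2d}'(xy)\pm\beta_{2d}'(xy)
  =\alpha_{2d}(xy)+\beta_{2d}(xy)=\alpha_d(y)+\beta_d(y),\]
with signs independent of $y$. As a function of $y$, the left-hand side is a
linear combination of the irreducible characters of $Y$ lying below
$\alpha_{2d}'$ or $\beta_{2d}'$. So one of these two characters of $N$ lies over
$\alpha_d$. Since $Y\unlhd N$, its degree is divisible by
\[\alpha_d(1)_r=(q^d+1)_r=|N|_r.\]
Thus it belongs to $\dz_r(N)$, as required.
\end{proof}

\subsection{An example and a question}
Theorem~\ref{thm:simple} does not pass from composition factors to arbitrary
groups. Clifford theory brings in subgroups of the composition factors, which
explains why they appear in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:example}
Let $\pi=\{3,5\}$ and $S=\SL_2(16)$. Let $V$ be the permutation module over
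$\FF_2$ on the cosets of $\SL_2(4)\cong\fA_5$, and put $G=V\rtimes S$. Then $G$
has a cyclic Hall $\pi$-subgroup and all its composition factors satisfy
\eqref{eq:W}, but $w_\pi(G)>l_\pi(G)$.
\end{prop}

\begin{proof}
The split torus of order $15$ is a Hall $\pi$-subgroup of $G$, and $S$
satisfies \eqref{eq:W} by Theorem~\ref{thm:simple}.

For a $\pi$-subgroup $Q\le S$ we have $\N_G(Q)=\Ce_V(Q)\rtimes\N_S(Q)$, and
restriction identifies $\Irr(V)^Q$ with $\Irr(\Ce_V(Q))$. The classes of $G$
above the class of $s\in S$ correspond to the $\Ce_S(s)$-orbits on $V/[V,s]$.
By Brauer's permutation lemma, there are as many of these as there are
$\Ce_S(s)$-orbits on $\Irr(V)^s$. With Clifford theory we obtain
\[w_\pi(G)=\sum_\lambda w_\pi(S_\lambda),\qquad
  l_\pi(G)=\sum_\lambda l_\pi(S_\lambda),\]
where $\lambda$ runs over $\Irr(V)$ up to $S$-conjugacy.

A proper subgroup of $S$ is solvable or isomorphic to $\fA_5$. The solvable ones
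satisfy \eqref{eq:W} by Theorem~\ref{thm:main}. The group $\fA_5$ occurs as a
stabilizer $S_\lambda$. It has two classes of $\pi'$-elements, but four classes
of $\pi$-weights: two with $|Q|=3$ and two with $|Q|=5$.
\end{proof}

In every failure of \eqref{eq:W} that we have found, there are more weights
than classes. We do not know whether this is always so.

\begin{question}
Is $w_\pi(G)\ge l_\pi(G)$ for every finite group $G$ all of whose
$\pi$-subgroups are nilpotent?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Al76}
J.~L. Alperin, Isomorphic blocks. \emph{J. Algebra} \textbf{43} (1976),
694--698.

\bibitem{Al87}
J.~L. Alperin, Weights for finite groups. In: \emph{The Arcata Conference on
Representations of Finite Groups}, Proc. Sympos. Pure Math. \textbf{47},
Part~1, Amer. Math. Soc., 1987, 369--379.

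\bibitem{BF16}
A.~Beltr\'an, M.~J. Felipe, G.~Malle, A.~Moret\'o, G.~Navarro, L.~Sanus,
R.~Solomon, P.~H. Tiep, Nilpotent and abelian Hall subgroups in finite groups.
\emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 2497--2513.

\bibitem{BM92}
M.~Brou\'e, G.~Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes
r\'eductifs sur les corps finis. \emph{Math. Ann.} \textbf{292} (1992),
241--262.

\bibitem{BVM22}
A.~E. Brouwer, H.~Van Maldeghem, \emph{Strongly Regular Graphs}. Cambridge
University Press, 2022.

\bibitem{CE04}
M.~Cabanes, M.~Enguehard, \emph{Representation Theory of Finite Reductive
Groups}. Cambridge University Press, 2004.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, R.~A. Wilson,
\emph{Atlas of Finite Groups}. Clarendon Press, 1985.

\bibitem{Da66}
E.~C. Dade, Blocks with cyclic defect groups. \emph{Ann. of Math. (2)}
\textbf{84} (1966), 20--48.

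\bibitem{Da73}
E.~C. Dade, Block extensions. \emph{Illinois J. Math.} \textbf{17} (1973),
198--272.

\bibitem{FMZ25}
Z.~Feng, G.~Malle, J.~Zhang, Generic weights for finite reductive groups.
Preprint, 2025.

\bibitem{GM20}
M.~Geck, G.~Malle, \emph{The Character Theory of Finite Groups of Lie Type: A
Guided Tour}. Cambridge University Press, 2020.

\bibitem{GLS98}
D.~Gorenstein, R.~Lyons, R.~Solomon, \emph{The Classification of the Finite
Simple Groups, Number~3}. Amer. Math. Soc., 1998.

\bibitem{IN95}
I.~M. Isaacs, G.~Navarro, Weights and vertices for characters of
$\pi$-separable groups. \emph{J. Algebra} \textbf{177} (1995), 339--366.

\bibitem{KM13}
R.~Kessar, G.~Malle, Quasi-isolated blocks and Brauer's height zero conjecture.
\emph{Ann. of Math. (2)} \textbf{178} (2013), 321--384.

\bibitem{KR89}
R.~Kn\"orr, G.~R. Robinson, Some remarks on a conjecture of Alperin.
\emph{J. London Math. Soc. (2)} \textbf{39} (1989), 48--60.

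\bibitem{LP11}
M.~J. Larsen, R.~Pink, Finite subgroups of algebraic groups. \emph{J. Amer.
Math. Soc.} \textbf{24} (2011), 1105--1158.

\bibitem{LS99}
G.~I. Lehrer, T.~A. Springer, Reflection subquotients of unitary reflection
groups. \emph{Canad. J. Math.} \textbf{51} (1999), 1175--1193.

\bibitem{Ma91}
G.~Malle, The maximal subgroups of ${}^2F_4(q^2)$. \emph{J. Algebra}
\textbf{139} (1991), 52--69.

\bibitem{Ma07}
G.~Malle, Height 0 characters of finite groups of Lie type. \emph{Represent.
Theory} \textbf{11} (2007), 192--220.

\bibitem{Ma14}
G.~Malle, On the inductive Alperin--McKay and Alperin weight conjecture for
groups with abelian Sylow subgroups. \emph{J. Algebra} \textbf{397} (2014),
190--208.

\bibitem{MN20}
G.~Malle, G.~Navarro, Brauer's height zero conjecture for two primes.
\emph{Math. Z.} \textbf{295} (2020), 1723--1732.

\bibitem{Na98}
G.~Navarro, \emph{Characters and Blocks of Finite Groups}. Cambridge University
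Press, 1998.

\bibitem{NS21}
G.~Navarro, B.~Sambale, Weights and nilpotent subgroups. \emph{Int. Math. Res.
Not.} (2021), no.~4, 2526--2538.

\bibitem{OA26}
OpenAI, The blockwise Alperin weight conjecture. Preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem{Ro98}
R.~Rouquier, The derived category of blocks with cyclic defect groups. In:
\emph{Derived Equivalences for Group Rings}, Lecture Notes in Math.
\textbf{1685}, Springer, 1998, 199--220.

\bibitem{VR11}
E.~P. Vdovin, D.~O. Revin, Theorems of Sylow type. \emph{Russian Math. Surveys}
\textbf{66} (2011), 829--870.

\bibitem{Wa99}
A.~Watanabe, The Glauberman character correspondence and perfect isometries for
blocks of finite groups. \emph{J. Algebra} \textbf{216} (1999), 548--565.

\bibitem{Wi54}
H.~Wielandt, Zum Satz von Sylow. \emph{Math. Z.} \textbf{60} (1954), 407--408.

\end{thebibliography}

\end{document}
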